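\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{invariant}[theorem]{Invariant}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\mathrm{H}}
\newcommand{\Inf}{\mathrm{I}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\eps}{\varepsilon}

\title{The Redundancy of Dynamic Dictionaries for Multisets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A dynamic dictionary for multisets of cardinality at most $n$ over a universe of size $u$ needs $\BB=\log\binom{u+n}{n}$ bits. Bercea and Even achieved constant time operations with $(1+o(1))\,n\log(u/n)+O(n)$ bits. In small universes, the best constant time construction to date exceeds $\BB$ by $O(\BB\log\log n/\log n)$ bits.

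We present a dictionary that uses $\BB+n/\log^h n$ bits and performs every operation in $O(h)$ time in the worst case with high probability. It works whenever $\log(u/n)\le\log^{1-\Omega(1)}n$, and $h$ may be any constant or grow as a small power of $\log n$.

We also prove cell-probe lower bounds. For $u\ge n\log n$, the time $O(h)$ is optimal. For every $u=\omega(n)$, constant time is incompatible with an excess of $n/\log^{\omega(1)}n$ bits. Once $\log(u/n)=\log^{1-o(1)}n$, it is incompatible even with an excess of $n/\log^{\Omega(1)}n$ bits. The construction also yields a smaller counting filter.
\end{abstract}

\section{Introduction}

A dynamic dictionary for multisets stores a multiset over a universe of size $u$ under insertions and deletions, and reports the multiplicity of any element on request. The cardinality of the multiset, counted with multiplicities, never exceeds a bound $n$ that is known in advance. Small universes are of particular interest because of approximate counting. Storing the multiset of short random fingerprints of the elements gives a \emph{counting filter}~\cite{CFGMW}, and the fingerprints come from a universe that is only slightly larger than $n$.

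The costs we study are time and redundancy. There are $\binom{u+n}{n}$ multisets to tell apart, so every dictionary needs
\[
\BB\triangleq\log\binom{u+n}{n}
\]
bits. A dictionary that uses $\BB+R$ bits has \emph{redundancy} $R$. We want time bounds that hold in the worst case with high probability (whp), on a RAM with words of $\Theta(\log n)$ bits.

Answering a question of Arbitman, Naor and Segev~\cite{ANS10}, Bercea and Even~\cite{BE} designed a constant time dictionary with $(1+o(1))\,n\log(u/n)+O(n)$ bits. Most of their work concerns the \emph{dense} case $u\le n\polylog n$. The best constant time bound that we know of in this case follows from the recent entropy-encoded arrays of Blelloch, Hu, Kuszmaul, Li and Zhou~\cite{BHKLZ}, and has redundancy $O(\BB\log\log n/\log n)$ for $u\ge n$. Redundancy $n/\log^h n$ for an arbitrary constant $h$ was known only with superconstant time, even for sets~\cite{LLYZsucc,LLYZsub}. The known time lower bounds~\cite{LLYZlb} require $u=n^{1+\Omega(1)}$.

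In this paper, we achieve redundancy $n/\log^h n$ in constant time for every constant $h$, in a range of universes that extends far beyond the dense case. We then show that, for $u=\omega(n)$, neither the redundancy nor the range can be improved.

\subsection{Results}

A dictionary \emph{overflows} if one of its components exceeds the space or time allotted to it.

\begin{theorem}[dynamic multiset dictionary]\label{thm:dict}
Fix a constant $\alpha\in(0,1/2]$. Let $u\le n\cdot 2^{O(\log^{1-\alpha}n)}$ and let $h$ be an integer with $1\le h\le\log^{\alpha/20}n$. There is a dynamic dictionary for multisets of cardinality at most $n$ such that: (1)~On any fixed sequence of $\poly(n)$ operations, whp no overflow occurs. (2)~Barring overflow, each operation takes $O(h)$ time. (3)~The space, including hash functions and tables, is at most $\BB+n/\log^h n$ bits.
\end{theorem}

The lower bounds hold in the cell-probe model. They allow randomization, amortized update time and a small probability of error (Definition~\ref{def:time}).

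\begin{theorem}[time versus redundancy]\label{thm:lb}
Let $n\le u\le\poly(n)$ and $1\le R\le n$. Put
\[
G\triangleq\frac{\log(n/R)}{\log\log n},\qquad s\triangleq\min\{\log(1+u/n),\ \log\log n\}.
\]
A dictionary with redundancy $R$ has cell-probe time
$\Omega\bigl(\min\{G,\ s+Gs/\log\log n\}\bigr)$.
\end{theorem}

\begin{theorem}[constant time]\label{thm:const}
Let $u=\omega(n)$ and $u\le\poly(n)$, and put $\lambda\triangleq 2+\log n/\log(u/n)$. A dictionary with cell-probe time $O(1)$ has redundancy at least $n/\lambda^{O(1)}$.
\end{theorem}

Together, the theorems give the following picture for $u=\omega(n)$.
\begin{itemize}
\item If $\log(u/n)\le\log^{1-\Omega(1)}n$, then constant time is possible with redundancy $R$ if and only if $R\ge n/\log^{O(1)}n$.
\item If $\log(u/n)\ge\log^{1-o(1)}n$, then constant time requires $R\ge n/\log^{o(1)}n$.
\item If $u\ge n\log n$ and $u,h$ are as in Theorem~\ref{thm:dict}, then the optimal time for redundancy $n/\log^h n$ is $\Theta(h)$.
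\end{itemize}
Two gaps remain. First, for constant $u/n\ge1$, Theorem~\ref{thm:lb} gives only $\Omega(h/\log\log n)$, so there it shows only that constant time requires $R\ge n/2^{O((\log\log n)^2)}$. Second, we do not match Theorem~\ref{thm:const} from above when $\log(u/n)=\log^{1-o(1)}n$.

The construction stores blocks of counters in a tree of height $O(h)$ that wastes only $O(1)$ words per block. In a small universe, an update changes the length of an encoding by much less than a word. We randomly shift the points at which lengths are rounded, so that most updates change no rounded length and move no data. The remaining updates are cheap on average, because our layout moves long runs of data with proportionally small probability.

For the lower bound, suppose that at some time scale few of the cells probed by a batch of updates are probed again soon. A nearly optimal memory cannot remember the order of the deletions, so many other batches could have come first. We take the memory of a full dictionary and paste into it the cells read by many such batches. Each batch can still be executed. The pasted memory therefore encodes a full multiset together with the elements that the batches delete, which is more information than it can hold.

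Theorem~\ref{thm:dict} also gives a counting filter.

\begin{corollary}[dynamic counting filter]\label{cor:filter}
Let $\alpha$ and $h$ be as in Theorem~\ref{thm:dict}, and let $\eps\in(0,1)$ satisfy $\log(1/\eps)=O(\log^{1-\alpha}n)$. There is a counting filter for multisets of cardinality at most $n$ over a universe of size $\poly(n)$ that has guarantees (1) and (2) of Theorem~\ref{thm:dict}, overcounts with probability at most $\eps$, and uses $\log\binom{\lceil n/\eps\rceil+n}{n}+O(n/\log^h n)$ bits.
\end{corollary}

\subsection{Related Work}

Pagh, Pagh and Rao~\cite{PPR} gave a succinct multiset dictionary with amortized expected update time. After~\cite{BE}, tiny pointers~\cite{Tiny} reduced the cost of attaching a multiplicity $f$ to a key to $\log^{(k)}n+\log f+O(\log\log f)$ bits, for any constant $k$. For sets, Bender, Farach-Colton, Kuszmaul, Kuszmaul and Liu~\cite{BFKKL} obtained redundancy $O(n\log^{(k)}n)$ with update time $O(k)$. They also obtained redundancy $o(n)$ in constant time when $u=\omega(n)$ and $\log(u/n)=O(\log n/\log^{(k)}n)$. Li, Liang, Yu and Zhou reached redundancy $n/\polylog n$, first in $\poly(\log\log n)$ time~\cite{LLYZsucc} and then in $O(\log\log n)$ expected time~\cite{LLYZsub}.

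Blelloch et al.~\cite{BHKLZ} store an array in $1+O(\log\log n/\log n)$ times its empirical entropy, plus lower order terms, with constant time operations. The bound quoted above comes from applying this to the array of multiplicities. Their space adapts to the current contents, whereas ours is allocated in advance. They show that their overhead is nearly optimal for large alphabets. We get below it because our symbols are much shorter than a word.

Our block encoding is a variant of P\u{a}tra\c{s}cu's augmented B-trees with spillovers~\cite{Pat}. Those trees were made dynamic in~\cite{LLYZsucc,LLYZsub} by means of \emph{adapters}, which the layout of Sec.~\ref{sec:layout} replaces. Keeping part of a variable-length encoding at a fixed address is an idea of Yu~\cite{Yu}. The division into bins and a spare follows~\cite{ANS10,BE}.

The closest lower bound is that of Li, Liang, Yu and Zhou~\cite{LLYZlb}: for $u=n^{1+\Theta(1)}$, redundancy $R<n$ forces time $\Omega(\log(n/R))$. We borrow their type of hard sequence and their observation that small redundancy hides the order of updates. Like them, we count probes by the information transfer method~\cite{PD}. Their argument relies on an element carrying a constant fraction of a word, while in our setting it may carry a single bit. We bridge this gap by cell sampling~\cite{PTW}, with a planting and resampling step similar to the one in~\cite{MNSZ}. The tradeoff $n/\log^{\Theta(T)}n$ for time $T$ is familiar from static rank queries~\cite{Pat,PV}. Static membership, in contrast, admits constant time with polynomially smaller redundancy~\cite{Yu,HLYZZ}.

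\subsection{Paper Organization}

Sec.~\ref{sec:prelim} fixes the model. Sec.~\ref{sec:block} constructs the block dictionaries, and Sec.~\ref{sec:dict} uses them to prove Theorem~\ref{thm:dict}. Theorems~\ref{thm:lb} and~\ref{thm:const} are proved in Sec.~\ref{sec:lb}, and Corollary~\ref{cor:filter} in Sec.~\ref{sec:filter}. Appendix~\ref{app:tables} lists the lookup tables.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and Definitions}

Logarithms are binary, $[k]=\{0,\dots,k-1\}$, and $n$ is assumed to be sufficiently large. An \emph{update} inserts one copy of an element or deletes one copy of an element that is present. A \emph{query} returns the multiplicity of an element. A counting filter may return a larger value, in which case it \emph{overcounts}, but never a smaller one.

We write $\Ent$, $\Inf$ and $\KL$ for entropy, mutual information and divergence. A \emph{code} is a nonnegative function $q$ of total mass at most $1$. It gives an object $x$ the length $\log(1/q(x))$, and its expected length is at least the entropy. We use the inequalities of Fano and Pinsker, as well as
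\begin{equation}\label{eq:dv}
\E_{P}\log Z\le \KL(P\|Q)+\log\E_{Q}Z\qquad\text{for every } Z\ge0 .
\end{equation}

\subsection{The Model}

\noindent\textbf{Upper bounds.} We use a word RAM with standard arithmetic and words of $\Theta(\log n)$ bits. The operation sequence does not depend on the random choices of the dictionary. ``Whp'' means with probability $1-n^{-c}$, for a constant $c$ of our choice. Initialization is not counted.

We use one data structure as a black box, which we call a \emph{plain dictionary}~\cite{ANS09}. It stores $N$ keys, each with $O(1)$ words of satellite data, in $O(N)$ words. For any polynomial $p$, it executes a fixed sequence of $p(N)$ operations in constant time each, with probability at least $1-1/p(N)$.

\medskip\noindent\textbf{Lower bounds.} The memory consists of cells of $w=\Theta(\log n)$ bits. The dictionary may read a random string for free, and keeps no state outside its cells.

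\begin{definition}\label{def:time}
A dictionary has \emph{cell-probe time} $T\ge1$ if, for every fixed sequence of at most $3n$ updates: (1)~The updates make at most $3nT$ probes in expectation. (2)~Any query issued after the sequence makes at most $T$ probes in expectation. (3)~With probability at least $1-1/n$, all $u$ possible queries would be answered correctly after the sequence.
\end{definition}

The dictionary of Theorem~\ref{thm:dict} has cell-probe time $O(h)$.

\section{Block Dictionaries}\label{sec:block}

In this section and the next, $w=\lceil\log n\rceil$ and
\[
L\triangleq w^{h+2},\quad B\triangleq\lfloor w^{\alpha/8}\rfloor,\quad g\triangleq\Bigl\lfloor \frac{w}{100B}\Bigr\rfloor,\quad \Delta\triangleq\lfloor w^{1-0.8\alpha}\rfloor,\quad K\triangleq B^H,
\]
where $H$ is the least integer with $B^H\ge L^4$. Note that $H=O(h)$, that $\Delta=o(g)$, and that $K$ and $L$ are $2^{O(h\log w)}=2^{o(g)}=n^{o(1)}$.

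\begin{lemma}[block dictionary]\label{lem:block}
Let $\Sigma$ be an alphabet whose symbols have \emph{lengths} $\ell(\sigma)\in[1/2,\Delta]$ that are multiples of $1/L$ and satisfy $\sum_\sigma 2^{-\ell(\sigma)}\le1$. For any $\Phi$, a sequence of $K$ symbols of total length at most $\Phi$ can be maintained in $\Phi+O(w)$ bits so that: (1)~Reading a symbol takes $O(h)$ time. (2)~Overwriting a symbol takes $n^{o(1)}$ time. (3)~For any fixed old and new sequence, the overwrite takes $O(h)$ time in expectation over $O(w)$ random bits stored in the block. Tables and scratch space of $O(\sqrt n)$ bits are shared by all blocks.
\end{lemma}

\subsection{The Encoding}

View the symbols as the leaves, at level $0$, of a complete $B$-ary tree of height $H$. The \emph{label} of a node is the total length of the symbols below it. There are at most $2K\Delta L\le2^{g/2}$ possible labels. A \emph{chunk} is a string of $g$ bits. The block draws a uniform $\theta\in[g]$ and defines
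\[
c(\varphi)\triangleq\max\bigl\{0,\ \lfloor(\varphi-\theta)/g\rfloor-2\bigr\}.
\]
The function $c$ is superadditive and satisfies $\varphi/g-4<c(\varphi)\le\varphi/g$.

A subtree of level $i$ with label $\varphi$ is represented by $c(\varphi)$ chunks and a \emph{head}. The head consists of $\varphi$ and a \emph{spill} in $[N_i(\varphi)]$. A leaf has no chunks. Its spill is the rank of its symbol among the $N_0(\varphi)$ symbols of length $\varphi$.

For $i\ge1$, consider the tuples $\mathbf t$ of $B$ heads of level $i-1$ whose labels $\varphi_1,\dots,\varphi_B$ sum to $\varphi$. Let $r(\mathbf t)\triangleq c(\varphi)-\sum_j c(\varphi_j)$, so that $0\le r(\mathbf t)<4B$, and let
\[
N_i(\varphi)\triangleq\Bigl\lceil\sum_{\mathbf t}2^{-g\,r(\mathbf t)}\Bigr\rceil .
\]
Sort the tuples by nondecreasing $r(\mathbf t)$ and give them consecutive intervals of lengths $2^{-g\,r(\mathbf t)}$ in $[0,N_i(\varphi))$. The interval of $\mathbf t$ consists of all reals with a certain integer part and certain first $r(\mathbf t)$ fractional digits in base $2^g$. The integer part is the spill of the node, and these $r(\mathbf t)$ chunks are its \emph{record}. Thus the head of a node, together with its record followed by arbitrary chunks, determines the heads of its children. The records in a subtree with label $\varphi$ have exactly $c(\varphi)$ chunks in total.

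\begin{claim}\label{cl:head}
Every head fits in $5g$ bits.
\end{claim}
\begin{proof}
Let $\Psi_i\triangleq\sum_\varphi N_i(\varphi)2^{g\,c(\varphi)-\varphi}$. By assumption $\Psi_0\le1$. Without the ceiling in the definition of $N_i$, we would have $\Psi_i=\Psi_{i-1}^B$. The ceiling has no effect if $c(\varphi)=0$, and otherwise it adds at most $2^{g\,c(\varphi)-\varphi}\le2^{-2g}$. Hence $\Psi_i\le\Psi_{i-1}^B+2^{-g}$, and by induction $\Psi_i\le\exp\bigl((1+B+\dots+B^{i-1})2^{-g}\bigr)\le2$. It follows that $N_i(\varphi)\le2^{1+\varphi-g\,c(\varphi)}\le2^{4g+1}$. The label takes another $g/2$ bits.
\end{proof}

A head and a record, or a tuple of $B$ heads, thus occupy less than $w/15$ bits. We convert between them by table lookup.

\subsection{The Layout}\label{sec:layout}

Every node passes a sequence of chunks, called its \emph{tape}, to its parent. Leaves have empty tapes. An internal node merges the tapes of its children and its own record into a \emph{string}, as follows.

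Let $J=O(h)$ be the least integer with $B^J>K\Delta$. The block draws a uniform multiple $\theta'$ of $B$ in $[B^J]$. A tape of length $e$ has \emph{cuts} $p_0\ge p_1\ge\dots\ge p_{J+1}$. Here $p_0=e$ and $p_{J+1}=0$. For $1\le j\le J$, the cut $p_j$ is the largest integer that is at most $e$ and congruent to $\theta'$ modulo $B^j$, or $0$ if that integer is negative. \emph{Segment $j$} of the tape is the interval of positions $[p_{j+1},p_j)$. The string of a node lists segment $J$ of each child, then segment $J-1$ of each child, and so on down to segment $0$. It ends with the record, written backwards.

Let $i_0=O(1)$ be the least level with $B^{i_0}\ge w^2$. At levels up to $i_0$, the tape of a node is its whole string. A node above level $i_0$ owns a \emph{home} of $2B^2$ chunks at a fixed address. The last $2B^2$ chunks of its string are stored in the home, and the rest form its tape. The tape and the head of the root are also stored at fixed addresses.

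The length of a tape equals $c(\varphi)$ minus the size of the homes in the subtree, so it is determined by the level and the label. It is nonnegative. Indeed, at a level $i>i_0$ these homes have at most $4B^{i+1}/w^2$ chunks, while $\ell\ge1/2$ gives $c(\varphi)\ge B^i/(2g)-4\ge 50B^{i+1}/w-4$. The homes and the tape of the root hold at most $\Phi/g$ chunks in total, so the block occupies $\Phi+O(w)$ bits.

Given the labels of the children of a node, a table translates positions in their tapes to positions in its string, and back.

\subsection{Reading and Writing}

\begin{claim}\label{cl:read}
The records on a root-to-leaf path can be located and read in $O(h)$ time.
\end{claim}
\begin{proof}
We descend from the root. At each node we read the last $4B$ chunks of its string, or the whole string if it is shorter, and decode the heads of its children. Above level $i_0$, these chunks are in the home, so this takes $O(1)$ time. It remains to show that each of the $i_0$ lower nodes takes $O(H)$ time.

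A \emph{line} is an interval of $B$ positions that starts at a multiple of $B$, and a \emph{piece} is an interval within a line. A piece fits in a word, and the chunks we need form at most five pieces. All cuts except $p_0$ are multiples of $B$. Hence a complete line of a tape is mapped to a line of the parent's string. The incomplete last line is segment $0$, and it is mapped to consecutive positions among the last $B^2+4B\le2B^2$ of the string. In particular, a piece splits into at most two pieces per level, and $O(1)$ pieces reach level $i_0$.

Above level $i_0$, a piece that comes from segment $0$ lands in the home. Any other piece remains a piece of the string. It then lies in the home, or lies in the tape, or is cut by the end of the tape. In the last case, one part is in the home and the other is in segment $0$, and the latter stops at the next level. So each piece ends up in at most two runs of memory, which we find with $O(H)$ translations.
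\end{proof}

\begin{claim}\label{cl:write}
An overwrite takes $n^{o(1)}$ time, and $O(h)$ time in expectation over $\theta$ and $\theta'$.
\end{claim}
\begin{proof}
Let $x_0,\dots,x_H$ be the path from the leaf to the root. We read it and compute the new heads and records bottom-up in $O(H)$ time. Each label changes by less than $\Delta$. Hence each value $c(\varphi)$ on the path changes by at most one, and it changes with probability at most $2\Delta/g$ over $\theta$. If none of them changes, then all records and tapes keep their lengths, and we overwrite the records in place.

Otherwise, let $j_i\ge1$ be the least index such that the cut $p_{j_i}$ of the tape of $x_{i-1}$ is unchanged. All higher cuts are then unchanged too. So the segments of index at least $j_i$ of all children of $x_i$ keep their positions in the string of $x_i$. Call a position of this string \emph{stable} if it lies in one of these segments and belongs to the tape of $x_i$ both before and after the write. The unstable positions form a suffix of length $O(B^{j_i+1})$.

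Every chunk in a string on the path either belongs to a record on the path or comes from the tape of a node off the path, and the write does not change such tapes. A chunk of the second kind that passes only through stable positions keeps its address. For each unstable position of the old layout, we trace its chunk down the path to find where it comes from. If it is of the second kind, we translate upward to get its old and new addresses. We copy all these chunks to scratch space, write them to their new addresses, and write the new records. This takes $O(H\sum_i B^{j_i+1})=n^{o(1)}$ time.

Fix $\theta$. The length of the tape of $x_{i-1}$ changes by at most one. For $1\le j\le J$, the cut $p_j$ moves only if the larger of the two lengths is congruent to $\theta'$ modulo $B^j$. Thus $\Pr[j_i>j]\le B^{1-j}$ and $\E\,B^{j_i+1}=O(JB^3)$. The expected cost of moving chunks is therefore
\[
O\Bigl(\frac{H\Delta}{g}\cdot H^2JB^3\Bigr)=O\Bigl(\frac{h^4B^4\Delta}{w}\Bigr)=O\bigl(w^{0.2\alpha+0.5\alpha-0.8\alpha}\bigr)=O(1).\qedhere
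\]
\end{proof}

This completes the proof of Lemma~\ref{lem:block}.

\section{Dictionary for Multisets}\label{sec:dict}

The dictionary has two levels. The first level consists of $m$ block dictionaries, each of whose symbols describes a \emph{bin} of $v$ elements of the universe. Here
\[
v\triangleq\lceil u/n\rceil,\qquad m\triangleq\lceil u/(vK)\rceil\le 2n/K,\qquad u'\triangleq mvK .
\]
The second level is a \emph{spare}. An element is \emph{light} if its multiplicity is between $1$ and $L$. A bin has room for $d\triangleq\lceil w^{\alpha/10}\rceil$ distinct light elements.

\begin{invariant}\label{inv}
If $k$ distinct light elements are hashed to a bin, then the bin stores $\min\{k,d\}$ of them. All other elements of the multiset are stored in the spare.
\end{invariant}

Updates reach the two levels through buffers (Sec.~\ref{sec:buffer}). As a result, the multiset that the two levels store has cardinality at most $n'\triangleq n+b$, where $b\triangleq\lceil n^{1/4}\rceil$.

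\subsection{Hash Functions}

Pad the universe to size $u'$ and arrange it in $vK$ rows and $m$ columns. Draw an independent uniform shift $s_r\in[m]$ for each row $r$, and a uniform permutation $\pi$ of $[vK]$. The element in row $r$ and column $j$ goes to block $(j+s_r)\bmod m$. Within the block, it goes to bin $\lfloor\pi(r)/v\rfloor$, at offset $\pi(r)\bmod v$. This map is a bijection. Since $vK=n^{o(1)}$, we store the shifts and $\pi$ explicitly.

\subsection{The First Level}

The alphabet $\Sigma$ consists of the vectors in $\{0,\dots,L\}^v$ with at most $d$ nonzero entries. We have $\log|\Sigma|\le d\log(vL+1)=O(w^{1-0.9\alpha})$, so $|\Sigma|\le2^{\Delta-1}/L$. Let
\[
\lambda_0\triangleq\log(1+n/u'),\qquad\lambda_1\triangleq\log(1+u'/n),\qquad \ell_0(\sigma)\triangleq v\lambda_0+\lambda_1\|\sigma\|_1 .
\]
Then $2^{-\ell_0(\sigma)}$ is the probability of $\sigma$ under $v$ independent geometric variables of mean $n/u'$. Define $\ell(\sigma)$ to be $\min\{\ell_0(\sigma),\Delta-1\}+2/L$, rounded up to a multiple of $1/L$.

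These lengths satisfy the hypotheses of Lemma~\ref{lem:block}. First, $\sum_\sigma2^{-\ell(\sigma)}\le(1+1/L)2^{-2/L}\le1$. Second, $u'\le2vn$ gives $v\lambda_0\ge1/2$. For a large constant $C$, each block gets the capacity
\[
\Phi\triangleq Kv\lambda_0+\lambda_1\mu+3K/L,\qquad\text{where }\ \mu\triangleq n'/m+C\bigl(\sqrt{n'Lw/m}+Lw\bigr).
\]
A block fits within this capacity whenever its light elements have total multiplicity at most $\mu$.

\subsection{The Spare}

The spare is a plain dictionary for $6n/L$ elements and their multiplicities. The light elements in the spare that belong to the same bin form a doubly linked \emph{waiting list}. A second plain dictionary maps bins to the first elements of their nonempty lists.

The two levels are modified only by a \emph{refresh}, which sets the multiplicity of an element $x$ to a given value. A refresh first removes $x$. If this frees room in a bin with a nonempty waiting list, it moves the first waiting element into the bin. It then stores $x$ with its new multiplicity, if positive, as Invariant~\ref{inv} prescribes. This takes one read and one overwrite in the block of $x$, and $O(1)$ operations on the spare.

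\subsection{Worst-Case Time}\label{sec:buffer}

Divide the updates into \emph{epochs} of $b$ updates each. We keep two \emph{buffers}, for the current epoch and the previous one. Each is a plain dictionary of capacity $n/L$ together with a list of its keys. A query for $x$ consults the current buffer, the previous buffer, the spare and the block of $x$, in this order. An update performs a query and writes the new multiplicity to the current buffer.

Each update also performs $O(h)$ steps of a background process. The process goes through the elements of the previous buffer in order of arrival, refreshes each one, and then removes it from the buffer. It must finish by the end of the epoch.

Queries may arrive in the middle of a refresh. The refresh therefore begins by recording the new contents of the words that it modifies in a scratch table, indexed by their addresses within the block. Next, in a single step, it performs its operations on the spare and raises a flag that makes queries read this block through the scratch table. Finally, it copies the words into the block and clears the table.

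\subsection{Overflow Analysis}

After each refresh, the two levels store a multiset that is determined by the operation sequence alone and has cardinality at most $n'$. By a union bound, it suffices to analyze one such multiset and one epoch.

\begin{claim}
Whp, every block is within its capacity and the spare holds at most $6n/L$ elements.
\end{claim}
\begin{proof}
A block receives one uniformly random element from each row, independently across rows. Hence the total multiplicity of its light elements is a sum of independent variables in $[0,L]$, with mean at most $n'/m$. By Bernstein's inequality, it is at most $\mu$ whp.

At most $n'/L\le2n/L$ elements have multiplicity greater than $L$. If $v=1$, no other element is in the spare. Otherwise $m\ge n/(2K)$, so $\mu\le3K$. Fix shifts for which all blocks obey the bound $\mu$, and fix a block. The permutation $\pi$ sends its at most $3K$ light elements to uniformly random distinct positions. Let $Y$ be the number of these elements that wait in the spare. An element shares its bin with $d$ or more others with probability at most $\binom{3K}{d}K^{-d}\le3^d/d!\le1/(3L)$. Hence $\E Y\le K/L$. Moving one element, or swapping two, changes $Y$ by at most $1$. Exposing the positions one by one, Azuma's inequality gives $\Pr[Y>2K/L]\le e^{-\Omega(K/L^2)}=n^{-\omega(1)}$. Summing over the blocks, at most $2mK/L\le4n/L$ elements wait.
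\end{proof}

\begin{claim}
Whp, the refreshes of an epoch take $O(hb)$ time in total.
\end{claim}
\begin{proof}
Fix the hash functions. This fixes the sequence of overwrites in every block. The times spent in different blocks are then independent, since each block has its own $\theta$ and $\theta'$. Their sum has expectation $O(hb)$ by Lemma~\ref{lem:block}. The refreshed elements are distinct, so each block is overwritten at most $vK$ times and contributes $n^{o(1)}$ time. The claim follows from Chernoff's bound.
\end{proof}

The operations on each plain dictionary do not depend on its own random choices, so whp they all take constant time. This proves parts (1) and (2) of Theorem~\ref{thm:dict}.

\subsection{Space Analysis}

Since $\lambda_1=O(w)$, $m\le2n/L^4$ and $L\ge w^3$, the blocks occupy
\[
m\bigl(\Phi+O(w)\bigr)=u'\lambda_0+n\lambda_1+O(n/L)
\]
bits. The entropy estimate for binomial coefficients gives $u'\lambda_0+n\lambda_1\le\log\binom{u'+n}{n}+O(w)$. As $u'-u<vK$, this is $\BB+n^{o(1)}$. The spare and the buffers occupy $O(nw/L)$ bits. The hash functions, tables and scratch space occupy $O(\sqrt n)$ bits. The redundancy is thus $O(n/w^{h+1})\le n/\log^h n$. This completes the proof of Theorem~\ref{thm:dict}.

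\medskip\noindent\textbf{Remark.} For sets with $u\ge2n$, restrict $\Sigma$ to binary vectors and take $\lambda_0=\log\frac{u'}{u'-n}$ and $\lambda_1=\log\frac{u'-n}{n}$. The same proof then gives space $\log\binom un+n/\log^h n$.

\section{The Lower Bounds}\label{sec:lb}

The notation of this section is independent of Sections~\ref{sec:block} and~\ref{sec:dict}. Fix a dictionary with cell-probe time $T$ and $S=\BB+R$ bits. By adding unused memory, we may assume that $R\ge\sqrt n$ and that $w$ divides $S$. This changes $\log(n/R)$ by at most a constant factor.

The argument depends on a large integer $\kappa\ge T$, which is chosen in Sections~\ref{sec:small} and~\ref{sec:large}. Let $K\triangleq\kappa^{20}$. Define \emph{scales} $b_j\triangleq\lceil R\rceil K^{j+1}$, and let $J$ be the largest index with $b_J\le n/\kappa$. We assume for now that $J\ge1$.

\subsection{The Hard Sequence}

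Draw $z_1,\dots,z_{2n}$ from P\'olya's urn. That is, $z_r$ equals $x$ with probability $(1+f)/(u+r-1)$, where $f$ is the number of earlier terms equal to $x$. This sequence is exchangeable, any $n$ of its terms form a uniformly random multiset of cardinality $n$, and two terms coincide with probability $2/(u+1)$.

Insert $z_1,\dots,z_n$ in sorted order. Then perform $n$ \emph{rounds}, where round $r$ deletes $z_r$ and inserts $z_{n+r}$. Let $X_r$ and $M_r$ be the multiset and the memory after round $r$. Draw a uniform integer $0\le\tau<n/2$. Any given number $r\le n/2$ of rounds following round $\tau$ make at most $6rT$ probes in expectation.

All entropies are conditioned on $\tau$ and on the random string of the dictionary, and all decoders know both. We have $\Ent(X_r)=\log\binom{u+n-1}{n}\ge\BB-1$. Fano's inequality gives $\Ent(X_r\mid M_r)=O(w)$. Therefore
\begin{equation}\label{eq:full}
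\Ent(M_r)\ge S-2R\qquad\text{and}\qquad\Ent(M_r\mid X_r)\le2R .
\end{equation}

Let $M\triangleq M_\tau$. We run queries only hypothetically. Their writes are discarded, and they are stopped after $\kappa^2$ probes. A query that has to be stopped is \emph{slow}, which happens on $M$ with probability at most $1/\kappa$. Let $Q(x)$ be the set of cells that the query for $x$ probes on $M$.

Fix a scale $j<J$, and write $b\triangleq b_j$, $m\triangleq b_{j+1}=Kb$, $M'\triangleq M_{\tau+m}$ and $X'\triangleq X_{\tau+m}$. Let $y=(y_1,\dots,y_m)$ be a uniformly random reordering of $z_{\tau+1},\dots,z_{\tau+m}$. Let $I=(i_1,\dots,i_b)$ be the indices to which $z_{\tau+1},\dots,z_{\tau+b}$ are sent. Let $\Omega_0$ consist of $y$ and all the other terms of $z$, and let $\Omega\triangleq(\Omega_0,M')$.

Because the initial insertions are sorted, $\Omega_0$ determines $M$. It also determines $X'$. By exchangeability, $I$ is independent of $\Omega_0$ and uniform over the $m^{\underline b}=m!/(m-b)!$ tuples of distinct indices. So \eqref{eq:full} gives
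\begin{equation}\label{eq:order}
\Inf(I;\Omega)\le\Ent(M'\mid X')\le2R\le 2b/K .
\end{equation}

\begin{observation}\label{obs:marg}
For any random variable $V$, let $\nu(i)\triangleq\Pr[i\in I\mid V]/b$. Then the expected divergence of $\nu$ from the uniform distribution on the $m$ indices is at most $\Inf(I;V)/b+2/K$.
\end{observation}
\begin{proof}
Subadditivity and concavity give $\Ent(I\mid V)\le b\,\E\,\Ent(\nu)$. Also, $\Ent(I)\ge b\log(m-b)\ge b(\log m-2/K)$.
\end{proof}

Given $\Omega$, every tuple $I$ defines a \emph{batch}. The batch starts from $M$ and first runs the queries for $y_{i_1},\dots,y_{i_b}$. Then, for $r=1,\dots,b$, it deletes $y_{i_r}$ and inserts $z_{n+\tau+r}$. Let $P(I)$ be the set of cells that it probes, and let $N_I$ be the resulting memory. Its set of \emph{bad} cells is
\[
\beta(I)\triangleq\{c\in P(I): N_I(c)\ne M'(c)\}.
\]
For the true tuple $I$, we have $N_I=M_{\tau+b}$ and $\E|P(I)|\le7bT$.

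Finally, let $A_0\triangleq Q(y_1)\cup\dots\cup Q(y_b)$. An index $i$ is \emph{isolated} if no cell of $Q(y_i)\setminus A_0$ lies in $Q(y_{i'})$ for any $i'\ne i$.

\subsection{Choosing a Scale}

\begin{claim}\label{cl:scale}
Let $\gamma\triangleq38T/J+\kappa^{-7}$. There is a scale at which $\E|\beta(I)|\le\gamma b$ and each index is isolated with probability at least $1-\gamma$.
\end{claim}
\begin{proof}
We define three quantities for each scale $j$.
\begin{itemize}
\item $b_jt_j$ is the expected number of cells probed both in the first $b_j$ rounds after $\tau$ and in the following $b_{j+1}-b_j$ rounds.
\item $b_j\psi_j$ is the expected number of cells $c\in\bigcup_{r\le b_j}Q(z_{\tau+r})$ with $M(c)=M_{\tau+b_j}(c)$.
\item $\chi_j$ is the expected size of $Q(z_{\tau+1})\setminus\bigcup_{1<r\le b_j}Q(z_{\tau+r})$.
\end{itemize}
Both $\psi_j$ and $\chi_j$ lie in $[0,T]$, and $\chi_j$ is nonincreasing.

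Charge each cell counted in $t_j$ to its last probe in the first $b_j$ rounds. Consider a probe whose cell is next probed $\Delta$ rounds later. It can be charged at scale $j$ only if $\Delta<b_{j+1}$, and then for at most $\min\{b_j,\Delta\}$ values of $\tau$. The sum of $\min\{1,\Delta/b_j\}$ over these scales is at most $3$. There are at most $3nT$ probes in expectation and at least $n/2$ values of $\tau$. Hence $\sum_{j<J}t_j\le18T$.

Next we bound $|\beta(I)|$ at scale $j$. Write $N=M_{\tau+b}$ and $Q_I=\bigcup_{i\in I}Q(y_i)$. Bad cells that are probed by the rounds of the batch must be probed again, so there are at most $bt_j$ of them in expectation. Every other bad cell lies in $Q_I$ and satisfies $M(c)=N(c)\ne M'(c)$. The number of such cells is at most
\[
|\{c\in Q_I: M(c)=N(c)\}|-|\{c\in Q_I:M(c)=M'(c)\}|+|\{c: M(c)=M'(c)\ne N(c)\}|.
\]
The first term has expectation $b\psi_j$, and the third has expectation at most $bt_j$.

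For the second term, assign each cell $c\in\bigcup_iQ(y_i)$ with $M(c)=M'(c)$ to the least $i$ with $c\in Q(y_i)$. Let $q_i\le\kappa^2$ be the number of cells assigned to $i$. The $q_i$ are functions of $\Omega$, and $\E\sum_iq_i=m\psi_{j+1}$. Apply Observation~\ref{obs:marg} with $V=\Omega$. By \eqref{eq:order} and Pinsker's inequality, $\nu$ is within expected statistical distance $2/\sqrt K$ of uniform. So the second term has expectation at least $\E\sum_{i\in I}q_i\ge b(\psi_{j+1}-\kappa^{-7})$. Altogether,
\[
\E|\beta(I)|/b\le2t_j+\psi_j-\psi_{j+1}+\kappa^{-7}.
\]

Indices $i\le b$ are always isolated. For $i>b$, exchangeability shows that the expected number of cells of $Q(y_i)\setminus A_0$ that lie in another $Q(y_{i'})$ is at most $\chi_j-\chi_{j+1}$. The nonnegative quantities $\E|\beta(I)|/b$ and $\chi_j-\chi_{j+1}$ sum, over all $j<J$, to at most $38T+J\kappa^{-7}$. So at some scale both are at most $\gamma$.
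\end{proof}

From now on we fix this scale and assume that $\gamma\le1$.

\subsection{Overfilling the Memory}

We now sample many batches whose bad cells all lie in one small set. Let $C_0$ contain each cell independently with probability $\delta\triangleq\kappa^{-6}$, and let $C\triangleq C_0\cup\beta(I)$. Put $k\triangleq K/\kappa^3$, so that $kb=m/\kappa^3$. Draw $I_1,\dots,I_k$ independently from the conditional distribution of $I$ given $(\Omega,C)$. Each triple $(\Omega,C,I_j)$ is distributed like $(\Omega,C,I)$. In particular, $\beta(I_j)\subseteq C$.

Given $(\Omega,I)$, the probability of any value of $C$ that contains $\beta(I)$ is $\delta^{-|\beta(I)|}$ times its probability as a value of $C_0$. Let $\Gamma\ge0$ be the expected divergence of the distribution of $C$ given $\Omega$ from the distribution of $C_0$. Then
\begin{equation}\label{eq:plant}
\Inf(I;C\mid\Omega)=\Lambda-\Gamma,\qquad\text{where }\ \Lambda\triangleq\E|\beta(I)|\log(1/\delta)\le6\gamma b\log\kappa .
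\end{equation}

The $k$ tuples have $kb$ \emph{positions} in total. A position of $I_j$ that holds the index $i$ is \emph{new} if $i$ is isolated, $i$ occurs in no earlier tuple, and no earlier batch probes a cell of $Q(y_i)\setminus A_0$.

\begin{claim}\label{cl:new}
A random position is new with probability at least $1-7\gamma-10/\log\kappa$.
\end{claim}
\begin{proof}
Being isolated depends only on $\Omega_0$, so the index is isolated with probability at least $1-\gamma$. Given $(\Omega,C)$ and the earlier tuples, the index has the distribution $\nu$ of Observation~\ref{obs:marg} for $V=(\Omega,C)$. By \eqref{eq:order} and \eqref{eq:plant}, the expected divergence of $\nu$ from uniform is at most $6\gamma\log\kappa+1$. If the indices with $\nu(i)>\kappa/m$ have total mass $x$, then this divergence is at least $x\log\kappa-1$. Hence $\E x\le6\gamma+2/\log\kappa$.

Each earlier position, and each cell probed by an earlier batch, disqualifies at most one isolated index. So at most $8kbT\le8m/\kappa^2$ isolated indices are disqualified in expectation. Those with $\nu(i)\le\kappa/m$ have expected mass at most $8/\kappa$.
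\end{proof}

Let $M^*$ be the memory that equals $M$ on $\bigcup_jP(I_j)$ and equals $M'$ elsewhere. Let $E$ be the set of indices that occur in the tuples, and let $y_E=(y_i)_{i\in E}$. Let $\phi_i$ be the number of other copies of $y_i$ in $X'$ and $y$. This number depends only on $\Omega_0$, and its expectation is at most $2(n+m)/u\le4$.

The \emph{advice} consists of the set $\beta(I)$, the elements $z_{n+\tau+1},\dots,z_{n+\tau+b}$, and the pairs $(c,M'(c))$ for all $c\in C$ with $M(c)\ne M'(c)$. Its expected length is $O(w(b+\delta mT))=O(kbw/\kappa^2)$. The advice and $C_0$ determine $C$.

\begin{claim}\label{cl:entropy}
Any code for $(M^*,I_1,\dots,I_k,y_E)$, given $C_0$ and the advice, has expected length at least
\[
S+k\bigl(\log m^{\underline b}-\Lambda+\Gamma\bigr)+\E\sum_{i\in E}\log\frac{u+n}{1+\phi_i}-O(kbw/\kappa^2).
\]
\end{claim}
\begin{proof}
A decoder who has these data recovers $M'$ as follows. It runs each batch on a separate copy of $M^*$, which yields $P(I_j)$ and the values of $N_{I_j}$ on it. For $c\in P(I_j)\setminus C$, the cell is not bad, so $M'(c)=N_{I_j}(c)$. For cells listed in the advice, $M'(c)$ is given. For all other cells, $M'(c)=M^*(c)$.

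From $M'$ and an expected $O(w)$ further bits, the decoder gets $X'$. Let $p$ denote the distribution of $(X',y)$. We send the remaining entries of $y$ using $\log(1/p(y\mid X',y_E))$ bits. The whole message now determines $(X',y,I_1,\dots,I_k)$. Given $C_0$, the entropy of these variables is at least
\[
\Ent(X',y)+k\,\Ent(I\mid\Omega,C)\ge\E\log\frac1{p(X',y)}+k\bigl(\log m^{\underline b}-2R-\Lambda+\Gamma\bigr),
\]
by \eqref{eq:order} and \eqref{eq:plant}. By the urn rule, $p(X',y_E)\le2^{1-\BB}\prod_{i\in E}\frac{1+\phi_i}{u+n}$. Subtract the lengths of the advice and of the last two parts of the message. Since $\BB=S-R$ and $kR\le kb/K$, the claim follows.
\end{proof}

It remains to construct a shorter code. The saving comes from the fact that the elements $y_i$ are present in $M^*$, as their queries confirm.

\subsection{Proof of Theorem~\ref{thm:lb}}\label{sec:small}

Take $\kappa=w$. We may assume that $T\le w$ and $J\ge1$, since otherwise the theorem is trivial. Then $J=\Theta(G)$ and $\gamma=O(T/G)$. Let $\eta$ be a sufficiently small positive constant. If $\gamma>\eta/8$, then $T=\Omega(G)$ and we are done. So assume that $\gamma\le\eta/8$.

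For a query $x$, let $a(x)$ be its answer if it is not slow and the answer lies in $[0,w]$, and let $a(x)=0$ otherwise. For a partial assignment $A$ of contents to cells, let $\bar a(A)$ be the expectation of $a(x)$ for a uniform $x$, on a memory that agrees with $A$ and is uniform elsewhere. Put $\rho\triangleq n/u+1/w$.

\begin{claim}\label{cl:hot}
There is a set $A\supseteq A_0$ of $O(bw^{11})$ cells, determined by $\Omega_0$ and independent coins, such that with the contents of $M$ it satisfies $\bar a(A)\le\rho$ with probability $1-O(1/w)$.
\end{claim}
\begin{proof}
Draw independent uniform elements $x_1,x_2,\dots$, and let $A_r\triangleq A_{r-1}\cup Q(x_r)$. Let $V_r$ consist of $x_1,\dots,x_r$ and the sets $A_0,\dots,A_r$ with their contents in $M$. Define
\[
D_r\triangleq S-w\,\E|A_r|-\Ent(M\mid V_r)\ge0 .
\]
By \eqref{eq:full}, $D_0\le2R+\Ent(V_0)=O(bw^3)$. So $D_{r-1}-D_r=O(w^{-6})$ for some $r\le bw^9$. Take $A=A_{r-1}$.

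Given $V_{r-1}$, consider the pair formed by $x_r$ and the contents of the cells outside $A$ that its query reads. By the chain rule, $D_{r-1}-D_r$ is the expected divergence between the true distribution of this pair and its distribution when the memory is uniform outside $A$. By Pinsker's inequality, $\bar a(A)$ differs from $\E[a(x_r)\mid V_{r-1}]$ by $O(w^{-2})$ in expectation. When $M$ answers all queries correctly, the average of $a$ over the universe is at most $n/u$. Hence $\E\max\{0,\bar a(A)-n/u\}=O(w^{-2})$, and Markov's inequality finishes the proof.
\end{proof}

We regard these coins as part of $\Omega_0$, which affects none of the statements above. The code begins with $A$ and its contents, which take $o(kb)$ bits. It then describes the batches one at a time, and ends with the contents of the cells of $M^*$ that no batch probes.

\medskip\noindent\textbf{Encoding a batch.} Call the cells of $M$ and the entries of $y$ \emph{items}. Before batch $j$, the decoder knows a set $F$ of items, namely the cells of $A$ and the items read by earlier batches. It can therefore simulate the following experiment: choose a uniform tuple, give the unknown items independent uniform values, and run the batch.

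An \emph{outcome} $o$ consists of the tuple and the values of the unknown items that the run reads. Runs that do not halt are ignored. Let $P(o)$ be the set of cells probed. If the run reads $b'$ unknown entries and $c'$ unknown cells, then the outcome has probability $p_F(o)=(m^{\underline b}\,u^{b'}\,2^{wc'})^{-1}$.

Let $a_r\triangleq a(y_{i_r})$ if the entry $y_{i_r}$ is unknown and every cell outside $A$ that its query probes is unknown and was not probed by the preceding $r-1$ queries. Otherwise let $a_r\triangleq0$. Given the tuple and the preceding queries, $a_r$ has expectation at most $\bar a(A)$. Hence the weight
\[
W_F(o)\triangleq\prod_{r=1}^b\Bigl(\eta+(1-\eta)\frac{a_r}{\max\{\bar a(A),\rho\}}\Bigr)
\]
satisfies $\sum_op_F(o)W_F(o)\le1$. We encode the true outcome $o_j$ of batch $j$ with the code $p_FW_F$, and write $W_j$ for its weight.

Apart from the description of $A$, each cell is paid for at most once. So the total expected length is at most $S+k\log m^{\underline b}+\E|E|\log u-\sum_j\E\log W_j+o(kb)$. Comparing with Claim~\ref{cl:entropy}, we get
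\begin{equation}\label{eq:gain}
\E\Bigl[\sum_{i\in E}\log\frac{1+n/u}{1+\phi_i}+\sum_{j}\log W_j\Bigr]\le k(\Lambda-\Gamma)+o(kb).
\end{equation}

\medskip\noindent\textbf{The gain.} Let $s'\triangleq\log\bigl((1+n/u)/\rho\bigr)$. Then $s'=\Theta(s)$ and $s'\ge0.9$. Split the left side of \eqref{eq:gain} among the $kb$ positions, giving the term of $i\in E$ to the first position that holds $i$. A position with index $i$ is \emph{good} if it is new, $a(y_i)=1+\phi_i$, and $\bar a(A)\le\rho$. A good position contributes at least $s'+\log(1-\eta)$. Any other position contributes at least $-\log(1+\phi_i)-\log(1/\eta)$.

The equality $a(y_i)=1+\phi_i$ holds unless the query is slow, or its answer is wrong, or $\phi_i\ge w$, or a copy of $y_i$ is inserted in the $m$ rounds. These events have probability $O(1/w)$. By Claims~\ref{cl:new} and~\ref{cl:hot}, a random position is therefore good with probability at least $1-\eta$. Moreover, $\E\log^2(1+\phi_i)\le2\,\E\phi_i\le8$. By the Cauchy--Schwarz inequality, the average contribution is at least
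\[
(1-\eta)\bigl(s'+\log(1-\eta)\bigr)-\eta\log(1/\eta)-\sqrt{8\eta}\ \ge\ s'/2 .
\]
Thus $s'b/2\le\Lambda-\Gamma+o(b)$. By \eqref{eq:plant}, $s=O(\gamma\log w)$, which means that
\begin{equation}\label{eq:first}
T=\Omega(Gs/\log\log n).
\end{equation}

\medskip\noindent\textbf{Recovering the cost of sampling.} The loss $\Lambda-\Gamma$ arises because only special tuples have all their bad cells in $C$. The decoder knows $C$ and can favor such tuples. Define
\[
\zeta(o)\triangleq2^{-b}\,4^{-|P(o)|}\,\delta^{-|P(o)\cap C|},\qquad Z\triangleq\sum_op_F(o)W_F(o)\zeta(o),
\]
and encode each batch with the code $p_FW_F\zeta/Z$ instead.

\begin{claim}\label{cl:prune}
For every batch, $\E\log Z\le\Gamma$.
\end{claim}
\begin{proof}
The difficulty is that $F$ depends on $C$. Fix $\Omega$. Let $F^*$ be a random set of known items that contains $A$ and contains each other item independently with probability $1/2$. Define
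\[
Z^*(C)\triangleq\E_{F^*}\sum_op_{F^*}(o)\,W_{F^*}(o)\,2^{-|P(o)|}\,\delta^{-|P(o)\cap C|}.
\]
An outcome $o$ for $F$ reads $b+|P(o)|$ items. With probability at least $2^{-b-|P(o)|}$, the sets $F^*$ and $F$ agree on which of them are known. In that case $o$ is also an outcome for $F^*$, with the same probability, weight and set $P(o)$. Hence $Z\le Z^*(C)$, whatever $F$ is.

For any fixed set $P$, we have $\E\,\delta^{-|P\cap C_0|}=(2-\delta)^{|P|}$. Therefore $\E Z^*(C_0)\le1$. Now apply \eqref{eq:dv} and average over $\Omega$.
\end{proof}

Since $\beta(I_j)\subseteq P(I_j)\cap C$, we have $\E\log\zeta(o_j)\ge\Lambda-b-14bT$. So the new code increases the expected length of each batch by at most $b+14bT-(\Lambda-\Gamma)$. In place of \eqref{eq:gain}, we obtain the same inequality with $k(b+14bT)+o(kb)$ on the right. Hence $s'/2\le1+14T+o(1)$, that is, $T=\Omega(s)$. Together with \eqref{eq:first}, this completes the proof of Theorem~\ref{thm:lb}.

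\subsection{Proof of Theorem~\ref{thm:const}}\label{sec:large}

Let $T=O(1)$ and $t\triangleq\log(u/n)$. Suppose first that $t<w^{0.9}$. Since $s\to\infty$, Theorem~\ref{thm:lb} gives $G=O(1)$. So $R\ge n/w^{O(1)}\ge n/\lambda^{O(1)}$.

Now let $t\ge w^{0.9}$. Take $\kappa=\lceil C_1(1+w/t)\rceil$ for a large constant $C_1\ge T$. Then $\kappa=O(w^{0.1})$ and $\kappa\le\lambda^{O(1)}$. Suppose for contradiction that $R\le n/\kappa^{C_2}$ for a large constant $C_2$. By adding memory, we may assume that $R=\Theta(n/\kappa^{C_2})$. If $C_1$ and $C_2$ are large enough, then $7\gamma+10/\log\kappa\le1/4$.

Let $D$ be the set of cells in which $M^*$ and $M$ differ. Its expected size is at most $6mT$. The memory has $O(n)$ cells and $n/m\le w^{O(1)}$, so $D$ can be sent in $O(m\log w)$ expected bits. Send $D$, then $M^*$ in $S$ bits, and then the tuples in $k\log m^{\underline b}$ bits.

Let $Y$ be the set of elements whose queries on $M^*$ avoid $D$ and return a positive count. These queries run exactly as they do on $M$. If $M$ answers all queries correctly, then $|Y|\le n$, and $Y$ contains every $y_i$ with $i\in E$ whose query is not slow. For each $i\in E$, send one flag bit. Then send $y_i$ in $\log n$ bits if $y_i\in Y$ and $|Y|\le n$, and in $\log u$ bits otherwise. By Claim~\ref{cl:new}, the short form is used at least $kb/2$ times in expectation.

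Compare this code with Claim~\ref{cl:entropy}, using $\E\sum_{i\in E}\log(1+\phi_i)=O(kb)$ and $m=kb\kappa^3$. We get
\[
t/2\le\Lambda/b+O(1)+O(\kappa^3\log w)+O(w/\kappa^2).
\]
The first three terms are $o(t)$. The last is $O(t/C_1)$, with a constant that does not depend on $C_1$ or $C_2$. This is a contradiction for large $C_1$, and the proof of Theorem~\ref{thm:const} is complete.

\section{The Counting Filter}\label{sec:filter}

We apply the reduction of Carter et al.~\cite{CFGMW}. Map each element to a fingerprint in $[\lceil n/\eps\rceil]$ by a universal hash function, which takes $O(\log n)$ bits to store. Keep the multiset of fingerprints in the dictionary of Theorem~\ref{thm:dict}, and answer a query for $x$ with the multiplicity of its fingerprint. The answer is never too small. It is too large only if one of at most $n$ other elements has the same fingerprint as $x$, which has probability at most $\eps$. This proves Corollary~\ref{cor:filter}.

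\begin{thebibliography}{99}\small

\bibitem{ANS09} Y.~Arbitman, M.~Naor, and G.~Segev. De-amortized cuckoo hashing: Provable worst-case performance and experimental results. ICALP 2009.

\bibitem{ANS10} Y.~Arbitman, M.~Naor, and G.~Segev. Backyard cuckoo hashing: Constant worst-case operations with a succinct representation. FOCS 2010.

\bibitem{Tiny} M.~A. Bender, A.~Conway, M.~Farach-Colton, W.~Kuszmaul, and G.~Tagliavini. Tiny pointers. SODA 2023. arXiv:2111.12800.

\bibitem{BFKKL} M.~A. Bender, M.~Farach-Colton, J.~Kuszmaul, W.~Kuszmaul, and M.~Liu. On the optimal time/space tradeoff for hash tables. STOC 2022. arXiv:2111.00602.

\bibitem{BE} I.~O. Bercea and G.~Even. A space-efficient dynamic dictionary for multisets with constant time operations. arXiv:2005.02143, 2020.

\bibitem{BHKLZ} G.~E. Blelloch, Y.~Hu, W.~Kuszmaul, T.~Li, and R.~Zhou. Dynamic entropy-encoded arrays in $O(1)$ time with nearly optimal space. arXiv:2608.06066, 2026.

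\bibitem{CFGMW} L.~Carter, R.~Floyd, J.~Gill, G.~Markowsky, and M.~Wegman. Exact and approximate membership testers. STOC 1978.

\bibitem{HLYZZ} Y.~Hu, J.~Liang, H.~Yu, J.~Zhang, and R.~Zhou. Optimal static dictionary with worst-case constant query time. STOC 2025.

\bibitem{LLYZsucc} T.~Li, J.~Liang, H.~Yu, and R.~Zhou. Dynamic ``Succincter''. FOCS 2023. arXiv:2309.12950.

\bibitem{LLYZlb} T.~Li, J.~Liang, H.~Yu, and R.~Zhou. Tight cell-probe lower bounds for dynamic succinct dictionaries. FOCS 2023. arXiv:2306.02253.

\bibitem{LLYZsub} T.~Li, J.~Liang, H.~Yu, and R.~Zhou. Dynamic dictionary with subconstant wasted bits per key. SODA 2024. arXiv:2310.20536.

\bibitem{MNSZ} E.~Mossel, J.~Niles-Weed, N.~Sun, and I.~Zadik. A second moment proof of the spread lemma. Preprint, 2022.

\bibitem{PPR} A.~Pagh, R.~Pagh, and S.~S. Rao. An optimal Bloom filter replacement. SODA 2005.

\bibitem{PTW} R.~Panigrahy, K.~Talwar, and U.~Wieder. Lower bounds on near neighbor search via metric expansion. FOCS 2010.

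\bibitem{Pat} M.~P\u{a}tra\c{s}cu. Succincter. FOCS 2008.

\bibitem{PD} M.~P\u{a}tra\c{s}cu and E.~D. Demaine. Logarithmic lower bounds in the cell-probe model. SIAM J. Comput. 35(4):932--963, 2006.

\bibitem{PV} M.~P\u{a}tra\c{s}cu and E.~Viola. Cell-probe lower bounds for succinct partial sums. SODA 2010.

\bibitem{Yu} H.~Yu. Nearly optimal static Las Vegas succinct dictionary. STOC 2020.

\end{thebibliography}

\appendix
\section{Lookup Tables}\label{app:tables}

Sections~\ref{sec:block} and~\ref{sec:dict} use the following tables, which are shared by all blocks.
\begin{enumerate}
\item \emph{Encoding.} The key is a level, $\theta$, and a tuple of $B$ heads. The entry is the head and the record of the parent. By Claim~\ref{cl:head}, the key has $5Bg+O(\log w)$ bits.
\item \emph{Decoding.} The key is a level, $\theta$, a head, and $4B$ chunks, padded with zeros if the string is shorter. The entry is the tuple of heads of the children. The key has $4Bg+5g+O(\log w)$ bits.
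\item \emph{Translation.} The key is a level, $\theta$, $\theta'$, the $B$ labels of the children of a node, and a position in the tape of a child or in the string of the node. The entry gives the corresponding position in the other sequence and the relevant cuts and lengths. The key has $O(Bh\log w)=o(w)$ bits.
\item \emph{Bins.} A symbol is identified by its head. The key is this head, an offset and a multiplicity. The entry gives the current multiplicity at that offset, the number of nonzero entries, and the modified symbol. The key has $O(g)$ bits.
\end{enumerate}
Since $Bg\le w/100$, every key has at most $w/10$ bits, and every entry has $O(w)$ bits. The tables therefore occupy $O(n^{1/10}\log n)$ bits. They are computed from the definitions in $o(n)$ time during initialization.

\end{document}
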